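\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\newtheorem*{cor*}{Corollary}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\area}{\operatorname{area}}

\begin{document}

\title[Paired polygons and Ehrhart functions]{Towers of paired polygons and Ehrhart functions of strictly convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

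\begin{abstract}
The number of lattice points in the $t$th dilate of a lattice polytope is a polynomial in $t$, and the same holds for certain rational and irrational polytopes. We show that this property does not force a convex body to be a polytope in any dimension $d\geq2$. In the plane we construct strictly convex bodies with $C^1$ boundary whose $t$th dilate contains exactly $t^2$ lattice points for every positive integer $t$. Up to scale, bodies whose lattice point discrepancy vanishes at all integer dilations approximate every centrally symmetric shape, including the disc. They are limits of towers of polygons in which small corners are cut off and reattached along edges by integral affine maps.
\end{abstract}

\maketitle

\section{Introduction}

The counting problem and our results are stated in \S\ref{sec:arith_persp}. The construction behind them is described in \S\ref{sec:geom_persp}.

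\subsection{Arithmetic perspective} \label{sec:arith_persp}

A \emph{convex body} is a compact convex set $K\subseteq\R^d$ with nonempty interior. Its \emph{Ehrhart function} is
$$L_K(t):=\#(tK\cap\Z^d),\qquad t\in\Z_{\geq1}.$$
Ehrhart \cite{ehr} proved that $L_K$ is a polynomial if $K$ is a lattice polytope, and a quasi-polynomial if $K$ is a rational polytope.

The hypothesis on the vertices is far from necessary. McAllister--Woods \cite{mw} found rational polytopes of arbitrary denominator for which $L_K$ is a polynomial. Cristofaro-Gardiner--Li--Stanley \cite{cls} asked how often an irrational polytope can have a polynomial or quasi-polynomial Ehrhart function, and answered this for right triangles with legs on the axes. Le \cite{le} constructed further irrational polygons, not all convex, and asked for systematic ways to produce convex ones. Convex bodies that tile the plane with constant multiplicity under lattice translations give examples too, but these bodies are again polygons \cite{bol,grs}.

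Every example that we know of in the literature is a polytope. This leaves open the most basic converse to Ehrhart's theorem, though we have not found it posed in print in this generality.

\begin{question*} If $L_K$ is a polynomial, must the convex body $K$ be a polytope?
\end{question*}

The classical theory of curved boundaries suggests that it must. For the disc, the discrepancy $\#(tK\cap\Z^2)-\area(K)t^2$ is not $o(t^{1/2})$ as the real parameter $t$ grows \cite{har}. The same is true for all planar bodies with smooth, positively curved boundary \cite{now}. Nevertheless the answer is no, already in the plane, and the boundary need not contain a single segment or corner. We write $d_H$ for the Hausdorff distance.

\begin{thm*}[Thm.~\ref{thm:main}] Let $Q\subseteq\R^2$ be a centrally symmetric convex lattice polygon of area $A$, and let $\eps>0$. There are continuum many strictly convex bodies $K$ with $C^1$ boundary such that $d_H(K,Q)<\eps$ and
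$$\#(tK\cap\Z^2)=At^2\qquad\text{for all }t\in\Z_{\geq1}.$$
\end{thm*}

Taking $Q$ to be a rectangle shows that every positive integer $A$ occurs. Taking $Q$ large shows that the bodies can be nearly round.

\begin{cor*}[Cor.~\ref{cor:shape}] Let $C\subseteq\R^2$ be a convex body with $C=-C$, and let $\eps>0$. For every sufficiently large $r$ there is a strictly convex body $K$ with $C^1$ boundary such that $d_H(r^{-1}K,C)<\eps$ and $L_K(t)=\area(K)t^2$ for all $t\in\Z_{\geq1}$.
\end{cor*}

Strict convexity therefore implies no lower bound at all for the error term in the Gauss problem at integer dilations. Products answer the question in the remaining dimensions.

\begin{cor*}[Cor.~\ref{cor:dim}] For all integers $d\geq2$ and $A\geq1$ there is a convex body in $\R^d$ that is not a polytope and has Ehrhart function $At^d$.
\end{cor*}

The examples with $d\geq3$ are not strictly convex, and we obtain no regularity beyond $C^1$ in the plane. Both points are taken up in \S\ref{sec:outlook}.

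\subsection{Geometric perspective} \label{sec:geom_persp}

The group $G=\SL_2(\Z)\ltimes\Z^2$ preserves each of the lattices $t^{-1}\Z^2$. Cutting a set into pieces and moving them by elements of $G$ thus preserves its Ehrhart function, as long as the cuts avoid rational points. This principle is the basis of the approach to period collapse of Haase--McAllister \cite{hm}. The difficulty here is to apply it infinitely often without losing convexity.

We work with \emph{paired families}. These are four-parameter families of convex polygons whose edges are matched in pairs by elements of $G$. The Ehrhart function is the same for almost all members of such a family. Multiple lattice tiles supply the first examples.

Our basic operation, the \emph{transplant}, removes three triangles at a vertex and reattaches them along three edges. Two of the triangles are slivers along the edges at that vertex, and the pairing says where to put them. The third is a small triangle at the vertex itself. We stretch it by a high power of a hyperbolic matrix until it becomes a sliver that fits along a prescribed edge. This requires a small change of the parameters, but the resulting family again has four parameters, so the operation can be repeated.

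\begin{prop*}[Lem.~\ref{lem:transplant} + Prop.~\ref{prop:refine}] Every member of a paired family can be approximated by members of paired families that have the same Ehrhart function and whose edge lengths and exterior angles are all as small as we wish.
\end{prop*}

Adjusting a parameter slightly before each step of an infinite construction is in the spirit of the Anosov--Katok method \cite{ak}. The passage to the limit is a Baire category argument, modelled on Klee's proof that a typical convex body is smooth and strictly convex \cite{kle}.

\section{Towers of paired polygons}

\subsection{Paired families} \label{sec:paired}

Let $G$ be the group of maps $z\mapsto Bz+m$ of $\R^2$ with $B\in\SL_2(\Z)$ and $m\in\Z^2$. We write $\bar g$ for the linear part of $g\in G$. A list of vertices of a convex polygon is always anticlockwise, and all exterior angles lie in $(0,\pi)$. Parameters are written $p=(p_1,p_2)\in\R^2\times\R^2=\R^4$.

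\begin{definition} \label{def:paired} A \emph{paired family} $\mP$ consists of a nonempty open set $U\subseteq\R^4$, a cyclic list of maps
$$x_i(p)=g_i(p_{c_i}),\qquad g_i\in G,\quad c_i\in\{1,2\},$$
and a fixed point free involution $e\mapsto e^*$ of the set of edges $[x_i,x_{i+1}]$. We call $c_i$ the \emph{class} of $x_i$, and call an edge \emph{mixed} if its endpoints have different classes. The following are required.
\begin{enumerate}
\item[(P1)] For $p\in U$ the points $x_i(p)$ are, in order, the vertices of a convex polygon $P(p)$.
\item[(P2)] If $e=[x_i,x_{i+1}]$ and $e^*=[x_j,x_{j+1}]$, there is $\gamma_e\in G$ with $\gamma_ex_i=x_{j+1}$ and $\gamma_ex_{i+1}=x_j$ identically in $p$.
\item[(P3)] At least six edges are mixed.
\item[(P4)] If $[x_i,x_{i+1}]$ is not mixed then its \emph{trace} $\tr(\bar g_i^{-1}\bar g_{i+1})$ is not $\pm2$.
\end{enumerate}
\end{definition}

The identities in (P2) force $\gamma_e$ to match vertices of the same class. The trace of an edge is unchanged if we exchange its endpoints or apply an element of $G$ to both.

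\subsection{Ehrhart functions of paired families} \label{sec:count}

Set $\Lambda_t=t^{-1}\Z^2$, so that $L_K(t)=\#(K\cap\Lambda_t)$. We write $[z_1,\dots,z_r]$, for $r\geq3$, for the closed polygonal path through the given points. For a closed polygonal path $\Gamma$ that avoids $\Lambda_t$, let $N_t(\Gamma)$ be the sum of its winding numbers about the points of $\Lambda_t$. Then $N_t$ is additive on $1$-cycles, and $N_t(g\Gamma)=N_t(\Gamma)$ for $g\in G$. If $P$ is a convex polygon whose boundary avoids $\Lambda_t$ then $N_t(\partial P)=L_P(t)$.

Call a parameter $p\in U$ \emph{$t$-regular} if $\partial P(p)\cap\Lambda_t=\emptyset$.

\begin{lemma} \label{lem:count} Let $\mP$ be a paired family and let $t\in\Z_{\geq1}$. The $t$-regular parameters form an open subset of $U$ of full measure, and $L_{P(p)}(t)$ takes the same value at all of them.
\end{lemma}

\begin{proof} Openness is clear. Fix $z\in\Lambda_t$ and consider the polynomial $\det(x_i(p)-z,x_{i+1}(p)-z)$ in $p$. Its quadratic part is $\det(\bar g_ip_{c_i},\bar g_{i+1}p_{c_{i+1}})$. This is nonzero if the edge is mixed. It is also nonzero otherwise, since $\bar g_i^{-1}\bar g_{i+1}$ is not scalar by (P4). So $z$ lies on $\partial P(p)$ only for a null set of $p$, and $\Lambda_t$ is countable.

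Now let $p$ and $p'$ be $t$-regular. The count is locally constant near $p'$, and $x_i(p)\notin\Lambda_t$. After moving $p'$ slightly we may therefore assume that no segment from $x_i(p)$ to $x_i(p')$ meets $\Lambda_t$. For each edge $e=[x_i,x_{i+1}]$ put
$$\Gamma_e=[x_i(p),\,x_{i+1}(p),\,x_{i+1}(p'),\,x_i(p')].$$
These paths avoid $\Lambda_t$, and $\sum_e\Gamma_e=\partial P(p)-\partial P(p')$. By (P2) we have $\gamma_e\Gamma_e=-\Gamma_{e^*}$, so $N_t(\Gamma_e)+N_t(\Gamma_{e^*})=0$. Summing over the pairs $\{e,e^*\}$ gives $L_{P(p)}(t)=L_{P(p')}(t)$.
\end{proof}

We denote this common value by $L_\mP(t)$ and call $L_\mP$ the Ehrhart function of the family.

\subsection{Paired families from lattice polygons} \label{sec:start}

The polygons in the next lemma are multiple lattice tiles of the kind described by Bolle \cite{bol}.

\begin{lemma} \label{lem:start} Let $Q$ be a centrally symmetric convex lattice polygon of area $A$. There is a paired family $\mP$ with $L_\mP(t)=At^2$ for all $t$ that has members arbitrarily close to $Q$.
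\end{lemma}

\begin{proof} List the vertices of $Q$ as $z_0,\dots,z_{2k-1}$. If the number of pairs of opposite vertices is even, we list one such pair twice, with $z_0=z_1$. We may thus assume that $k\geq3$ is odd, and we have $z_{i+k+1}-z_{i+k}=-(z_{i+1}-z_i)$ for all $i$ modulo $2k$. Define
$$x_i(p)=\begin{cases}z_i+p_1&i\text{ even},\\ z_i+p_2&i\text{ odd},\end{cases}$$
and let $U$ be the set of all $p$ for which (P1) holds. This set is open. If no vertex was repeated then $0\in U$. Otherwise $U$ contains every small $p$ for which the direction of $p_2-p_1$ lies in a fixed closed interval strictly between the directions of the two edges of $Q$ at $z_0$. In both cases $Q$ is a limit of members of the family.

Pair each edge with the opposite one. As $k$ is odd, translation by the lattice vector $z_{i+k+1}-z_i=z_{i+k}-z_{i+1}$ takes $x_i$ to $x_{i+k+1}$ and $x_{i+1}$ to $x_{i+k}$. This is (P2). All $2k\geq6$ edges are mixed, which gives (P3) and (P4).

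Fix $p\in U$. For $r\in\R^2$ we have $p+(r,r)\in U$ and $P(p+(r,r))=P(p)+r$. By Lem.~\ref{lem:count}, the number of points of $\Lambda_t$ in $P(p)+r$ is $L_\mP(t)$ for almost every $r$. Its mean over $r\in[0,1/t]^2$ is $t^2\area P(p)$. Hence $L_\mP(t)=t^2\area P(p)$ for every $p\in U$, and letting $P(p)$ tend to $Q$ gives $L_\mP(t)=At^2$.
\end{proof}

\subsection{Transplants} \label{sec:transplant}

Let $\mP$ be a paired family. A vertex $v$ and an edge $e=[x,x']$ form an \emph{admissible pair} if $v$ is not an endpoint of $e$ or of $e^*$, and $v,x,x'$ do not all have the same class.

\begin{lemma} \label{lem:admissible} Every vertex and every edge belongs to an admissible pair.
\end{lemma}

\begin{proof} Given $v$, the first condition excludes at most four edges, so by (P3) some mixed edge is allowed. Given a mixed edge $e$, any vertex other than the at most four endpoints of $e$ and $e^*$ will do. If $e$ is not mixed, the endpoints of $e$ and $e^*$ all have one class, and any vertex of the other class will do.
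\end{proof}

Fix an admissible pair $(v,e)$, and let $a$ and $b$ be the vertices before and after $v$. Let $\alpha,\beta\in G$ be the maps given by (P2) for the edges $[a,v]$ and $[v,b]$. The partners of these edges are $[\alpha v,\alpha a]$ and $[\beta b,\beta v]$.

The edges $[a,v]$ and $[v,b]$ are not paired with each other. Indeed, otherwise $\alpha$ would fix $v(p)$ for all $p$, so it would be the identity, and yet it would take $a$ to $b$. Together with admissibility, this shows that
$$[a,v],\quad[v,b],\quad[\alpha v,\alpha a],\quad[\beta b,\beta v],\quad e,\quad e^*$$
are six distinct edges.

\begin{definition} \label{def:transplant} For $\gamma\in G$ put $q=\gamma x$, $q'=\gamma x'$ and $y=\gamma^{-1}v$. The \emph{transplant} of $\mP$ at $(v,e)$ by $\gamma$ is the cyclic list obtained by making the replacements
\begin{align*}
a,\ v,\ b\ &\leadsto\ a,\ q,\ q',\ b, & \alpha v,\ \alpha a\ &\leadsto\ \alpha v,\ \alpha q,\ \alpha a,\\
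x,\ x'\ &\leadsto\ x,\ y,\ x', & \beta b,\ \beta v\ &\leadsto\ \beta b,\ \beta q',\ \beta v.
\end{align*}
\end{definition}

Each new vertex again has the form $g(p_c)$ with $g\in G$. We pair the new edges, and $e^*$, as in the table below. In each row the map takes the first edge to the reverse of the second, identically in $p$. All other pairs are kept.
$$\begin{array}{c|c|c}
\text{edge}&\text{partner}&\text{map}\\ \hline
{[a,q]}&[\alpha q,\alpha a]&\alpha\\
{[q',b]}&[\beta b,\beta q']&\beta\\
{[q,q']}&e^*&\gamma_e\gamma^{-1}\\
{[x,y]}&[\alpha v,\alpha q]&\alpha\gamma\\
{[y,x']}&[\beta q',\beta v]&\beta\gamma
\end{array}$$

\begin{lemma} \label{lem:transplant} Suppose that the transplant satisfies \textnormal{(P4)}, and that it satisfies \textnormal{(P1)} at one parameter $p'\in U$. Then it is a paired family $\mP'$ on a neighbourhood $U'\subseteq U$ of $p'$, and $L_{\mP'}=L_\mP$.
\end{lemma}

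\begin{proof} Condition (P1) is open, and the table gives (P2). The number of mixed edges is the number of changes in the cyclic word of classes, and inserting a letter never reduces this number. If $e$ is mixed then one of $q,q'$ has the class of $v$, so the new word comes from the old one by insertions only. If $e$ is not mixed then inserting $y$ creates two changes, while deleting $v$ destroys at most two. Thus (P3) holds.

Consider the triangular paths
\begin{equation} \label{eqn:triangles}
T_a=[a,v,q],\qquad T=[q,v,q'],\qquad T_b=[q',v,b].
\end{equation}
Writing $P'$ for the polygons of $\mP'$, we have the identity of $1$-cycles
$$\partial P'-\partial P=(\alpha T_a-T_a)+(\gamma^{-1}T-T)+(\beta T_b-T_b).$$
Given $t$, use Lem.~\ref{lem:count} to choose $p\in U'$ that is $t$-regular for both families. Every side of the three triangles is the image under an element of $G$ of an edge of $P(p)$ or of $P'(p)$, and so avoids $\Lambda_t$. Applying $N_t$ to the identity gives $L_{\mP'}(t)=L_\mP(t)$.
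\end{proof}

A \emph{tower} is a sequence of paired families, each obtained from its predecessor as in Lem.~\ref{lem:transplant}. All families in a tower have the same Ehrhart function.

\section{Ehrhart functions of strictly convex bodies}

\subsection{Matching a corner with an edge} \label{sec:match}

To make a transplant convex we need $\gamma$ to carry the edge $e$ to a short chord just inside the corner at $v$. We first record two elementary facts.

Call $B\in\SL_2(\Z)$ \emph{hyperbolic} if $\tr B>2$. It then has eigenvalues $\lambda>1$ and $\lambda^{-1}$, with eigenlines $E^u$ and $E^s$ respectively. Let $u,s$ be nonzero linear forms with $\ker u=E^s$ and $\ker s=E^u$, so that $u\circ B=\lambda u$ and $s\circ B=\lambda^{-1}s$.

\begin{lemma} \label{lem:hyperbolic} \mbox{}
\begin{enumerate}
\item[(i)] The pairs $(E^s,E^u)$ of eigenlines of hyperbolic matrices are dense in $\R\mathbb{P}^1\times\R\mathbb{P}^1$.
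\item[(ii)] Let $B$ be hyperbolic and let $\mu,\nu\in\R$. There are $m_n\in\Z^2$ with $\lambda^{-n}u(m_n)\to\mu$ and $s(m_n)\to\nu$ as $n\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof} (i) For $f\in\Z^2$ let $S_f(z)=z+\det(f,z)f$. If $f,h\in\Z^2$ are linearly independent then $B_k=S_f^kS_h^{-k}$ has trace $2+k^2\det(f,h)^2$. As $k\to\infty$, the matrix $k^{-2}B_k$ tends to a matrix of rank one with image $\R f$ and kernel $\R h$. So the eigenlines $(E^s,E^u)$ of $B_k$ tend to $(\R h,\R f)$, and such pairs are dense.

(ii) Define $r_n\in\R^2$ by $u(r_n)=\lambda^n\mu$ and $s(r_n)=\nu$, and let $k=\lfloor n/2\rfloor$. Since $B^k[0,1)^2$ is a fundamental domain for $\Z^2$, there is $m_n\in\Z^2$ with $m_n-r_n\in B^k[0,1)^2$. Then $u(m_n-r_n)=O(\lambda^k)$ and $s(m_n-r_n)=O(\lambda^{-k})$.
\end{proof}

\begin{lemma} \label{lem:match} Let $(v,e)$ be an admissible pair in a paired family, with $e=[x,x']$. Let $p^0\in U$, let $\xi_0,\xi'\in\R^2$ be linearly independent, and let $\eps>0$. Then there exist
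\begin{itemize}
\item $p^*\in U$ and $\xi\in\R^2$ with $|p^*-p^0|<\eps$ and $|\xi-\xi_0|<\eps$,
\item a hyperbolic matrix $B$ and a sign $\sigma\in\{\pm1\}$,
\item for all large $n$, a parameter $p^n\in U$, a number $\delta_n>0$, and $\gamma_n\in G$ with $\bar\gamma_n=\sigma B^n$,
\end{itemize}
such that
\begin{equation} \label{eqn:match}
\gamma_nx(p^n)=v(p^n)+\delta_n\xi,\qquad\gamma_nx'(p^n)=v(p^n)+\delta_n\xi'.
\end{equation}
Moreover $p^n\to p^*$, $\delta_n\to0$, and $\gamma_n^{-1}v(p^n)\to\frac12(x(p^*)+x'(p^*))$.
\end{lemma}

\begin{proof} Write $x=g(p_c)$, $x'=g'(p_{c'})$ and $v=h(p_{c''})$, and put $w(p)=x'(p)-x(p)$.

\emph{Choice of $B$.} The affine map $w\colon\R^4\to\R^2$ is surjective. This is clear if $e$ is mixed. If it is not, then $\det(\bar g'-\bar g)=2-\tr(\bar g^{-1}\bar g')\neq0$ by (P4). Hence the lines $\R w(p)$, for $p\in U$ with $|p-p^0|<\eps$, form a nonempty open subset $V$ of $\R\mathbb{P}^1$.

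For a pair of distinct lines $(E^s,E^u)$, with corresponding forms $u$ and $s$, consider the affine map
$$F\colon\R^4\to\R^3,\qquad F(p)=\big(u(x(p)),\,u(x'(p)),\,s(v(p))\big).$$
We claim that $F$ is surjective for an open dense set of pairs. By admissibility, exactly two of $x,x',v$ have the same class. So $F$ is surjective as soon as the two corresponding linear forms on $\R^2$ have different kernels. The three cases are as follows.
\begin{itemize}
\item If $c''=c$, the condition is $E^u\neq\bar h\bar g^{-1}E^s$.
\item If $c''=c'$, the condition is $E^u\neq\bar h(\bar g')^{-1}E^s$.
\item If $c=c'$, the condition is that $E^s$ is not an eigenline of $\bar g'\bar g^{-1}$, which is not scalar by (P4).
\end{itemize}
Each condition is open and dense, which proves the claim.

By Lem.~\ref{lem:hyperbolic}(i) we can now choose a hyperbolic $B$ such that $F$ is surjective, $E^s\in V$, and $E^u$ is as close as we like to $\R(\xi_0+\xi')$. Choose $p^*\in U$ with $|p^*-p^0|<\eps$ and $w(p^*)\in E^s$. Choose $\xi$ within $\eps$ of $\xi_0$, and independent of $\xi'$, such that $\xi+\xi'$ spans $E^u$. Then
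$$u(x(p^*))=u(x'(p^*)),\qquad s(w(p^*))\neq0,\qquad s(\xi)=-s(\xi')\neq0.$$
Pick $\sigma$ so that the affine function
$$\delta_n(p):=\sigma\lambda^{-n}\frac{s(w(p))}{2s(\xi')}$$
is positive at $p^*$.

\emph{Choice of $\gamma_n$ and $p^n$.} By Lem.~\ref{lem:hyperbolic}(ii) there are $m_n\in\Z^2$ with
$$-\sigma\lambda^{-n}u(m_n)\to u(x(p^*)),\qquad s(m_n)\to s(v(p^*)).$$
Put $\gamma_n(z)=\sigma B^nz+m_n$. Apply $u$ and $s$ to the two equations (\ref{eqn:match}), with $p$ in place of $p^n$ and $\delta_n(p)$ in place of $\delta_n$. The difference of the two $s$-equations holds by the definition of $\delta_n(p)$. The two $u$-equations and the sum of the $s$-equations read
\begin{align*}
u(x)&=-\sigma\lambda^{-n}u(m_n)+\sigma\lambda^{-n}\big(u(v)+\delta_n(p)u(\xi)\big),\\
u(x')&=-\sigma\lambda^{-n}u(m_n)+\sigma\lambda^{-n}\big(u(v)+\delta_n(p)u(\xi')\big),\\
s(v)&=s(m_n)+\tfrac12\sigma\lambda^{-n}s(x+x').
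\end{align*}
These are three affine equations in $p$, and their coefficients converge to those of the system $F(p)=F(p^*)$. Restrict them to a three-dimensional affine subspace through $p^*$ on which $F$ is bijective. For large $n$ they have a unique solution $p^n$ there, and $p^n\to p^*$. Set $\delta_n=\delta_n(p^n)$. This is positive for large $n$ and tends to zero.

Finally, average the two equations (\ref{eqn:match}) and apply $\gamma_n^{-1}$. Since $\xi+\xi'\in E^u$, we get
$$\gamma_n^{-1}v(p^n)=\tfrac12\big(x(p^n)+x'(p^n)\big)-\tfrac12\sigma\delta_n\lambda^{-n}(\xi+\xi'),$$
which has the stated limit.
\end{proof}

\subsection{Shortening edges and flattening corners} \label{sec:refine}

For a convex polygon $P$ define
$$\Phi(P):=\sum_{\text{edges}}(\text{length})^2+\sum_{\text{vertices}}(\text{exterior angle})^2.$$
A suitable transplant nearly halves one edge and one angle and barely changes the rest, so it lowers $\Phi$.

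\begin{prop} \label{prop:step} Let $(v,e)$ be an admissible pair in a paired family $\mP$, and let $p^0\in U$. Let $\ell$ be the length of $e$ and $\theta$ the exterior angle at $v$ in $P(p^0)$. For every $\eps>0$ there is a transplant $\mP'$ at $(v,e)$ that is a paired family and has a member $P'$ with
$$d_H(P',P(p^0))<\eps,\qquad\Phi(P')<\Phi(P(p^0))-\tfrac12(\ell^2+\theta^2)+\eps.$$
\end{prop}

\begin{proof} We keep the notation of \S\ref{sec:transplant}. Let $\eta>0$ be small. Let $\xi_0$ and $\xi'$ be the unit vectors that point into $P(p^0)$ at $v$ and make angle $\eta$ with $a-v$ and with $b-v$ respectively. At $p^0$ we then have
$$\det(v-a,\xi_0)>0,\qquad\det(\xi',\xi_0)>0,\qquad\det(b-v,\xi')>0.$$
Apply Lem.~\ref{lem:match} with a tolerance smaller than $\eta$, and so small that these inequalities persist at $p^*$ with $\xi$ in place of $\xi_0$. Consider the transplant by $\gamma_n$ at the parameter $p^n$, for large $n$. By (\ref{eqn:match}),
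$$q=v+\delta_n\xi,\qquad q'=v+\delta_n\xi'.$$
The three inequalities show that the triangles (\ref{eqn:triangles}) are nondegenerate and anticlockwise.

\emph{Condition \textnormal{(P4)}.} Up to the action of $G$ and the order of endpoints, each new edge is one of
$$[q,q'],\quad[a,q],\quad[v,q],\quad[v,q'],\quad[q',b].$$
The first is $\gamma_ne$, so it satisfies (P4). If one of the others is not mixed, its trace is $\pm\tr(CB^n)$ for some $C\in\SL_2(\Z)$ independent of $n$. The integer $\tr(CB^n)$ has the form $\kappa\lambda^n+\kappa'\lambda^{-n}$. It tends to infinity in absolute value if $\kappa\neq0$, and it is eventually zero if $\kappa=0$. So (P4) holds for all large $n$.

\emph{Condition \textnormal{(P1)}.} We let $n\to\infty$ and then $\eta\to0$. The maps $\alpha$ and $\beta$ stay fixed. The points $q$ and $q'$ tend to $v(p^0)$, the points $\alpha q$ and $\beta q'$ tend to $\alpha v(p^0)$ and $\beta v(p^0)$, and $y$ tends to the midpoint of $e$. The new edges behave as follows.
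\begin{itemize}
\item The edges $[a,q]$, $[q',b]$, $[\alpha q,\alpha a]$ and $[\beta b,\beta q']$ tend to the four old edges that they replace.
\item The edges $[x,y]$ and $[y,x']$ tend to the two halves of $e$.
\item The edge $[\alpha v,\alpha q]$ has vector $\delta_n\bar\alpha\xi$. Its length tends to zero, and its direction tends to that of $\bar\alpha(a-v)$, which is the direction of the old edge $[\alpha v,\alpha a]$. Likewise $[\beta q',\beta v]$ has length tending to zero and direction tending to that of $[\beta b,\beta v]$.
\item The edge $[q,q']$ has vector $\delta_n(\xi'-\xi)$. Its length tends to zero, and its direction tends to that of
$$\frac{v-a}{|v-a|}+\frac{b-v}{|b-v|},$$
which bisects the turn at $v$.
\end{itemize}
Consequently the signed turning angles at $q$ and $q'$ tend to $\theta/2$, those at $\alpha q$, $\beta q'$ and $y$ tend to zero, and those at the remaining vertices tend to the exterior angles of $P(p^0)$. The angles at $\alpha q$, $\beta q'$ and $y$ are strictly positive. Indeed, the paths
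$$\alpha v\to\alpha q\to\alpha a,\qquad\beta b\to\beta q'\to\beta v,\qquad x\to y\to x'$$
run along two sides of the anticlockwise triangles $\alpha T_a$, $\beta T_b$ and $\gamma_n^{-1}T$.

Thus, for small $\eta$ and then large $n$, all turning angles lie in $(0,\pi)$. Their sum is a multiple of $2\pi$ that is close to $2\pi$, so it equals $2\pi$. The new list is therefore the vertex list of a convex polygon $P'$, and Lem.~\ref{lem:transplant} applies. The same limits show that $P'$ tends to $P(p^0)$ and that $\Phi(P')$ tends to $\Phi(P(p^0))-\frac12(\ell^2+\theta^2)$.
\end{proof}

\begin{prop} \label{prop:refine} Let $P$ be a member of a paired family $\mP$, and let $\eps,\rho>0$. There is a finite tower starting at $\mP$ whose last family has a member $P'$ such that $d_H(P,P')<\eps$ and all edge lengths and exterior angles of $P'$ are less than $\rho$.
\end{prop}

\begin{proof} Suppose the current polygon has an edge of length at least $\rho$ or an exterior angle of at least $\rho$. By Lem.~\ref{lem:admissible}, that edge or vertex lies in an admissible pair. By Prop.~\ref{prop:step} we can transplant there so that $\Phi$ drops by at least $\rho^2/3$, while moving the polygon by less than $2^{-j}\eps$ at the $j$th step. Since $\Phi\geq0$, the process stops after finitely many steps.
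\end{proof}

\subsection{Limits of towers} \label{sec:limits}

\begin{thm} \label{thm:main} Let $Q$ be a centrally symmetric convex lattice polygon of area $A$, and let $\eps>0$. There are continuum many strictly convex bodies $K$ with $C^1$ boundary such that $d_H(K,Q)<\eps$, the boundary of $K$ contains no rational point, and $L_K(t)=At^2$ for all $t\in\Z_{\geq1}$.
\end{thm}

\begin{proof} The nonempty compact convex subsets of $\R^2$ form a complete separable metric space under $d_H$. Let $\mX_0$ be the set of all members of all paired families $\mP$ with $L_\mP(t)=At^2$ for every $t$, and let $\mX$ be its closure. By Lem.~\ref{lem:start} we have $Q\in\mX$.

In each of these families almost every parameter is $t$-regular for all $t$ at once. For such parameters $\area P(p)=\lim_{t\to\infty}t^{-2}L_{P(p)}(t)=A$. Area is continuous, so every element of $\mX$ has area $A$ and is a convex body. Varying the parameter shows that $\mX$ has no isolated points.

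For $k\in\Z_{\geq1}$ define
\begin{align*}
\mathcal{S}_k&=\{K\in\mX:\partial K\text{ contains no segment of length }1/k\},\\
\mathcal{C}_k&=\{K\in\mX:\text{every normal cone of $K$ has angle less than }1/k\},\\
\mathcal{E}_k&=\{K\in\mX:\partial K\cap\Lambda_k=\emptyset\text{ and }L_K(k)=Ak^2\}.
\end{align*}
These sets are open in $\mX$. To see this, let $K_j\to K$ in $\mX$. A limit of segments in $\partial K_j$ is a segment in $\partial K$, so the complement of $\mathcal{S}_k$ is closed. A limit of supporting half-planes of $K_j$ at points $z_j\to z$ supports $K$ at $z$, so the complement of $\mathcal{C}_k$ is closed. If $\partial K$ avoids $\Lambda_k$, then for large $j$ so does $\partial K_j$, and $K_j\cap\Lambda_k=K\cap\Lambda_k$. Hence $\mathcal{E}_k$ is open.

The sets are also dense. By Prop.~\ref{prop:refine} and Lem.~\ref{lem:transplant}, every element of $\mX_0$ is a limit of elements of $\mathcal{S}_k\cap\mathcal{C}_k$. By Lem.~\ref{lem:count}, it is a limit of elements of $\mathcal{E}_k$.

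Baire's theorem now shows that $\bigcap_k(\mathcal{S}_k\cap\mathcal{C}_k\cap\mathcal{E}_k)$ is a dense $G_\delta$ subset of $\mX$. Since $\mX$ is complete, separable and has no isolated points, this subset has continuum many elements in every neighbourhood of $Q$. Let $K$ be one of them. Its boundary contains no segment, so it is strictly convex. It has a unique supporting line at each boundary point, so its boundary is $C^1$. The remaining assertions say that $K\in\mathcal{E}_k$ for all $k$.
\end{proof}

As $G$ is countable, continuum many of these bodies are pairwise inequivalent under $G$.

\subsection{Other shapes and dimensions} \label{sec:other}

\begin{cor} \label{cor:shape} Let $C\subseteq\R^2$ be a convex body with $C=-C$, and let $\eps>0$. For every sufficiently large $r$ there is a strictly convex body $K$ with $C^1$ boundary such that $d_H(r^{-1}K,C)<\eps$ and $L_K(t)=\area(K)t^2$ for all $t\in\Z_{\geq1}$.
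\end{cor}

\begin{proof} For large $r$ the convex hull $Q_r$ of $rC\cap\Z^2$ is a centrally symmetric lattice polygon, and $r^{-1}Q_r\to C$ as $r\to\infty$. Apply Thm.~\ref{thm:main} to $Q_r$ with tolerance $1$.
\end{proof}

\begin{cor} \label{cor:dim} For all integers $d\geq2$ and $A\geq1$ there is a convex body in $\R^d$ that is not a polytope and has Ehrhart function $At^d$.
\end{cor}

\begin{proof} Let $K$ be given by Thm.~\ref{thm:main} for $Q=[0,A]\times[0,1]$, and let $I=[\sqrt2,\sqrt2+1]$. The interval $tI$ contains exactly $t$ integers, so $K\times I^{d-2}$ has Ehrhart function $At^d$. It projects onto $K$, so it is not a polytope.
\end{proof}

\subsection{Outlook} \label{sec:outlook}

We end with three questions that the construction does not answer.

The first concerns regularity. Each transplant is chosen extremely small compared with the preceding ones, and we have no control on the modulus of continuity of the tangent line. The lower bounds of \cite{har,now} concern real dilations and do not apply directly to $L_K$. Can a planar body with $C^2$ boundary, or with $C^{1,\tau}$ boundary for some $\tau>0$, have a polynomial Ehrhart function?

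The second concerns shape. Central symmetry is used only in Lem.~\ref{lem:start}, since the rest of the argument applies to any paired family. Does Cor.~\ref{cor:shape} hold for every planar convex body $C$?

The third concerns dimension. A transplant uses the fact that a vertex of a polygon lies on exactly two edges. In $\R^3$, cutting off a vertex in the same way also produces slivers along the edges through it, and we do not see how to reattach these convexly. Is there a strictly convex body in $\R^3$ whose Ehrhart function is a polynomial?

\begin{thebibliography}{99}

\bibitem{ak} D.~V. Anosov and A.~B. Katok, \emph{New examples in smooth ergodic theory. Ergodic diffeomorphisms}, Trans. Moscow Math. Soc. \textbf{23} (1970), 1--35.

\bibitem{bol} U. Bolle, \emph{On multiple tiles in $E^2$}, Intuitive geometry (Szeged, 1991), Colloq. Math. Soc. J\'anos Bolyai \textbf{63}, North-Holland, 1994, 39--43.

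\bibitem{cls} D. Cristofaro-Gardiner, T.~X. Li and R. Stanley, \emph{New examples of period collapse}, arXiv:1509.01887. Published as \emph{Irrational triangles with polynomial Ehrhart functions}, Discrete Comput. Geom. (2019).

\bibitem{ehr} E. Ehrhart, \emph{Sur les poly\`edres rationnels homoth\'etiques \`a $n$ dimensions}, C. R. Acad. Sci. Paris \textbf{254} (1962), 616--618.

\bibitem{grs} N. Gravin, S. Robins and D. Shiryaev, \emph{Translational tilings by a polytope, with multiplicity}, Combinatorica \textbf{32} (2012), 629--649.

\bibitem{hm} C. Haase and T.~B. McAllister, \emph{Quasi-period collapse and $GL_n(\Z)$-scissors congruence in rational polytopes}, Contemp. Math. \textbf{452} (2008), 115--122.

\bibitem{har} G.~H. Hardy, \emph{On the expression of a number as the sum of two squares}, Quart. J. Math. \textbf{46} (1915), 263--283.

\bibitem{kle} V. Klee, \emph{Some new results on smoothness and rotundity in normed linear spaces}, Math. Ann. \textbf{139} (1959), 51--63.

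\bibitem{le} Q.-N. Le, \emph{New irrational polygons with Ehrhart-theoretic period collapse}, arXiv:1808.00146.

\bibitem{mw} T.~B. McAllister and K.~M. Woods, \emph{The minimum period of the Ehrhart quasi-polynomial of a rational polytope}, J. Combin. Theory Ser. A \textbf{109} (2005), 345--352.

\bibitem{now} W.~G. Nowak, \emph{An $\Omega$-estimate for the lattice rest of a convex planar domain}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{100} (1985), 295--299.

\end{thebibliography}

\end{document}
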